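\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Type II singularities of the critical H\'enon equation]{Non-radial and type II isolated singularities for the critical H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the critical H\'enon equation
\[
-\Delta u=|x|^\alpha u^{\frac{N+2+2\alpha}{N-2}},\qquad N\ge3,
\]
with an isolated singularity at the origin. For $\alpha=0$, Caffarelli, Gidas and Spruck proved that every such solution is asymptotically radial and grows no faster than $|x|^{-(N-2)/2}$.

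We show that both conclusions break down for positive $\alpha$. For every $N\ge3$ and every $\alpha>0$, non-radial singular solutions bifurcate from the Fowler solutions, which answers a question of Jiang and Xiong. Our main result concerns the growth bound. For every $\alpha>0$ in dimension three, and for $\alpha$ above an explicit threshold in every higher dimension, we construct solutions whose growth exponents form an unbounded arithmetic progression. Thus no power of $1/|x|$ bounds all isolated singularities.

The proof uses a degree argument to produce a periodic solution on the Emden--Fowler cylinder with conical singularities, and then replaces the cones by a sequence of shrinking smooth cores.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:H}
-\Delta u=|x|^\alpha u^p,\qquad u>0,
\end{equation}
goes back to H\'enon's model of spherical stellar systems \cite{He}. We consider it in dimension $N\ge3$, for the critical exponent
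\[
p=\frac{N+2+2\alpha}{N-2},\qquad\text{and we set}\qquad m=\frac{N-2}{2}.
\]
It is then invariant under $u\mapsto\Lambda^mu(\Lambda\,\cdot)$. Its radial solutions in $\R^N\setminus\{0\}$ are the regular ones and the singular \emph{Fowler solutions}, for which $|x|^mu$ is a periodic, possibly constant, function of $\log|x|$.

For $\alpha=0$, Caffarelli, Gidas and Spruck \cite{CGS} proved that a solution in $\R^N\setminus\{0\}$ with a non-removable singularity at the origin is a Fowler solution. They also proved that every solution in a punctured ball is asymptotically radial and satisfies
\begin{equation}\label{eq:typeI}
u(x)\le C|x|^{-m}\qquad\text{near }x=0.
\end{equation}
See \cite{HLW} for $-2<\alpha<0$.

For $\alpha>0$ the exponent is Sobolev supercritical, and recent work has dealt with regular entire solutions. Gladiali, Grossi and Neves \cite{GGN} found non-radial ones bifurcating at the even values of $\alpha$. Jiang and Xiong \cite{JX} showed that some of these branches leave the even values, and Le \cite{Le} obtained non-radial entire solutions for all $\alpha>2$. In their introduction, Jiang and Xiong ask whether the Fowler solutions also bifurcate into non-radial singular solutions. The underlying question is how much of the theorem of \cite{CGS} survives for $\alpha>0$.

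Our main theorem shows that even the bound \eqref{eq:typeI} is lost. Put
\[
\alpha_3^*=0,\qquad \alpha_4^*=2,\qquad \alpha_N^*=4N-10\quad(N\ge5).
\]

\begin{theorem}\label{thm:main}
Let $N\ge3$ and $\alpha>\alpha_N^*$. There is $\lambda>0$ such that, for every integer $n\ge1$, equation \eqref{eq:H} has a classical solution $u$ in $B_1\setminus\{0\}$ with
\[
0<\limsup_{x\to0}|x|^{m+n\lambda}u(x)<\infty .
\]
Moreover, $\inf|x|^mu>0$ and $\sup_{0<\rho<1/2}\int_{\rho<|x|<2\rho}|\nabla u|^2<\infty$.
\end{theorem}

In $\R^3$ this covers every $\alpha>0$. We call these singularities \emph{type II}, as one does for parabolic blow-up that is faster than the self-similar rate \cite{HV}.

The next two theorems concern solutions in $\R^N\setminus\{0\}$ that are \emph{log-periodic}, meaning that $u(x)=\Lambda^mu(\Lambda x)$ for some $\Lambda>1$. Such a solution is singular at the origin, and it is asymptotically radial only if it is radial. The first theorem answers the question of \cite{JX} for all parameters.\begin{theorem}\label{thm:bif}
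Let $N\ge3$ and $\alpha>0$. There is a sequence of non-radial log-periodic solutions of \eqref{eq:H} converging to a Fowler solution in $C^2_{\rm loc}(\R^N\setminus\{0\})$.
\end{theorem}

The second shows that, in every dimension and for arbitrarily small $\alpha>0$, these global solutions obey no universal bound of the form \eqref{eq:typeI}.

\begin{theorem}\label{thm:amp}
Let $N\ge3$ and $\alpha>0$, and assume $(N-3)\alpha<2$ or $\alpha>\alpha_N^*$. For every sufficiently large $M$ there is a log-periodic solution of \eqref{eq:H} with $\max|x|^mu=M$.
\end{theorem}

We add four comments.

(i) For $1<p<\frac{N+2}{N-2}$, solutions of \eqref{eq:H} in a punctured ball obey the scale-invariant bound, by Phan and Souplet \cite{PS}. In the supercritical range, the asymptotic theory of Bidaut-V\'eron and V\'eron \cite{BVV} takes that bound as a hypothesis. Theorem~\ref{thm:main} shows that it is not automatic. Taliaferro and Zhang \cite{TZ} built arbitrarily large solutions of $-\Delta u=K(x)u^{(N+2)/(N-2)}$, but there the coefficient $K$ is constructed together with the solution. Here the equation is fixed and scale invariant.

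(ii) The classical source of non-radial singular solutions is the homogeneous ansatz, which leads to an equation on the sphere; see \cite{BVV,DGW}. By the rigidity theorem of \cite{BVV}, it gives nothing for $\alpha\le\frac2{N-2}$. Theorem~\ref{thm:bif} shows that symmetry is in fact lost as soon as $\alpha>0$.

(iii) Theorem~\ref{thm:amp} is proved by comparing fixed point indices for short and long periods. As $M\to\infty$, we obtain a periodic solution with one conical singularity per period. Replacing a cone by a smooth core of size $\ep$ perturbs the solution by a term whose coefficient runs along a logarithmic spiral as $\ep\to0$. This is familiar from radial problems \cite{JL,BN}. The main new observation is that the self-similarity ratio of the spiral can be used as a Floquet multiplier. All the matching conditions then reduce, at leading order, to a single one, which can always be solved. The weighted linear theory follows \cite{LM,MP,P,DDM}. Since nothing is known about the non-degeneracy of the periodic solution, we adapt Friedlander's reflection argument \cite{Fr} from the spectral theory of periodic operators.

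(iv) For $N\ge4$ and $0<\alpha\le\alpha_N^*$ we do not know whether a single solution can violate \eqref{eq:typeI}. We do not claim that $\alpha_N^*$ is optimal in these dimensions.

Section~\ref{sec:cyl} passes to the cylinder and proves Theorem~\ref{thm:bif}. Theorem~\ref{thm:amp} is proved in Section~\ref{sec:amp}, and the singular limit is taken in Section~\ref{sec:cone}. Section~\ref{sec:lin} contains the linear theory, and Section~\ref{sec:glue} the proof of Theorem~\ref{thm:main}.

\section{Cylinder formulation and bifurcation from Fowler solutions}\label{sec:cyl}

Write $t=\log|x|$, $\theta=x/|x|$ and $w(t,\theta)=|x|^mu(x)$. On $\cC=\R\times\Sp^{N-1}$, equation \eqref{eq:H} becomes
\begin{equation}\label{eq:cyl}
\cP w:=-w_{tt}-\Delta_\theta w+m^2w=w^p .
\end{equation}
It is invariant under translations and reflections in $t$. We use the notation
\[
a=\frac2{p-1},\qquad q=1+\frac\alpha2,\qquad \|f\|_{H^1}^2=\int_\cC(|\nabla f|^2+m^2f^2),
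\]
so that $(p-1)m^2=2qm$.

Let $b_*=(m^2(p+1)/2)^{1/(p-1)}$. For $0<b\le b_*$, let $W_b(t)$ be the even solution of \eqref{eq:cyl} with $W_b(0)=b$. Then $W_{b_*}$ is the homoclinic solution, and $W_b$ is constant for $b=m^a$. Every other $W_b$ is periodic, of least period $2T_b$, and strictly monotone on $[0,T_b]$. Up to translation these are all the positive radial solutions, and they are bounded by $b_*$.

\begin{proof}[Proof of Theorem~\ref{thm:bif}]
\emph{Step 1: eigenvalues.} For $b\in(0,m^a)\cup(m^a,b_*)$, consider
\[
H_b=-\partial_t^2+m^2-pW_b^{p-1}\quad\text{on }(0,T_b),
\]
with the Neumann condition at $0$. Let $\mu_i^{\rm N}(b)$ and $\mu_i^{\rm D}(b)$, $i\ge1$, be its eigenvalues with the Neumann and the Dirichlet condition at $T_b$. They are analytic in $b$. The function $W_b'$ shows that $H_b\ge0$ with Dirichlet conditions at both ends. Hence only $\mu_1^{\rm N},\mu_2^{\rm N},\mu_1^{\rm D}$ can be negative.

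As $b\to m^a$ we have $(\pi/T_b)^2\to2qm$, so
\[
\mu_1^{\rm N}\to-2qm,\qquad\mu_2^{\rm N}\to0,\qquad\mu_1^{\rm D}\to-\tfrac32qm .
\]
As $b\to b_*$ or $b\to0$, we have $T_b\to\infty$, and $W_b$ approaches the homoclinic centred at $0$ or at $T_b$, respectively. The linearization at the homoclinic has lowest eigenvalue $-q(q+2m)$, with eigenfunction $(\cosh qt)^{-1-m/q}$. Its lowest odd eigenvalue is $0$. Therefore $\mu_1^{\rm N}\to-q(q+2m)$ at both ends, while
\[
\mu_1^{\rm D}\to0\quad(b\to0),\qquad \mu_1^{\rm D}\to-q(q+2m)<-(N-1)\quad(b\to b_*).
\]
In particular, none of the three eigenvalues is a negative constant on either interval.

\emph{Step 2: the case $\frac32qm\ne N-1$.} By Step 1, $\mu_1^{\rm D}+N-1$ changes sign at an isolated zero $b_0\ne m^a$. Consider continuous $O(N-1)$-invariant functions with
\[
w(-t,\theta)=w(t,\theta)=w(2T-t,-\theta).
\]
We rescale $t$ by $T$, so that the space does not depend on $T$. Let $\bar w$ denote the spherical mean. Near $(W_b,T_b)$, the map
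\[
F_b(w,T)=\big(w-\cP^{-1}w^p,\ \bar w(0)-b\big)
\]
is a $C^1$ compact perturbation of the identity, and it vanishes at that point. Its derivative there respects the decomposition into spherical harmonics.

The radial block is invertible. Indeed, a kernel element $(\phi,\dot T)$ satisfies $H_b\phi=-2(\dot T/T_b)W_b''$ and $\phi(0)=\phi'(0)=0$. Thus $\phi=(\dot T/T_b)\,tW_b'$, and $\phi'(T_b)=0$ forces $\dot T=0$.

The block of degree $k\ge1$ corresponds to $H_b+k(k+2m)$, with the Neumann condition at $T_b$ for even $k$ and the Dirichlet condition for odd $k$. By Step 1, all these blocks are invertible for $b\ne b_0$ close to $b_0$. Let $n_e(b)$ and $n_o(b)$ be the total numbers of negative eigenvalues for even $k\ge2$ and for odd $k$. The Leray--Schauder index of $(W_b,T_b)$ is a fixed sign times $(-1)^{n_e+n_o}$. In the subspace of functions even in $\theta$, it is a fixed sign times $(-1)^{n_e}$.

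The number $n_o$ jumps by exactly one at $b_0$, so one of the two indices changes there. Hence $b_0$ is a bifurcation point \cite{Ra}. The bifurcating solutions are positive and $4T$-periodic. They are non-radial, because the radial block is invertible.

\emph{Step 3: the case $\frac32qm=N-1$.} Now $N-1<2qm<2N$. Let $\varphi$ be the angle in the $(\theta_1,\theta_2)$-plane and $R_\varphi$ the corresponding rotation. Then $w=\psi(R_{\Omega t}\theta)$ solves \eqref{eq:cyl} if
\[
-\Delta_\theta\psi-\Omega^2\partial_\varphi^2\psi+m^2\psi=\psi^p .
\]
We restrict to $\psi$ even in $\theta_2$ and $O(N-2)$-invariant in $(\theta_3,\dots,\theta_N)$. At $\Omega^2=2qm-(N-1)$, the linearization at the constant $m^a$ has kernel spanned by $\theta_1$, and the eigenvalue $N-1+\Omega^2-2qm$ crosses zero transversally. The Crandall--Rabinowitz theorem \cite{CR} gives the required solutions.
\end{proof}

\section{Periodic solutions of large amplitude}\label{sec:amp}

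The Hopf map $\mathsf h:\R^4\to\R^3$ satisfies $|\mathsf h(x)|=|x|^2$ and $\Delta(v\circ\mathsf h)=4|x|^2(\Delta v)\circ\mathsf h$. If $v$ solves \eqref{eq:H} in dimension $3$ with parameter $\alpha'$, then $2^av\circ\mathsf h$ solves it in dimension $4$ with $\alpha=2+2\alpha'$. So the case $N=4$, $\alpha>2$ of Theorems~\ref{thm:main} and~\ref{thm:amp} follows from the case $N=3$. It remains to treat the following two situations. In each we fix an angle $\vt\in[0,\vt_*]$ on $\Sp^{N-1}$.
\begin{itemize}
\item[(A)] $\alpha>0$ and $(N-3)\alpha<2$. Here $\vt$ is the distance to $e_N$ and $\vt_*=\pi$. The exponent $p$ is subcritical in dimension $N-1$.
\item[(B)] $N\ge5$ and $\alpha>4N-10$, that is, $p>9$. Here $\vt$ is the distance to the subsphere $\{\theta_{N-1}=\theta_N=0\}$ and $\vt_*=\pi/2$.
\end{itemize}
From now on all functions on $\cC$ depend only on $(t,\vt)$. For such functions $\Delta w=w_{tt}+w_{\vt\vt}+\beta(\vt)w_\vt$, where
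\[
\beta=(N-2)\cot\vt\ \text{ in (A)},\qquad \beta=\cot\vt-(N-3)\tan\vt\ \text{ in (B)}.
\]
We write $P_0=\{t=0,\ \vt=0\}$.

Let $\mathcal K$ be the cone of continuous functions $w\ge0$ that are even and $2T$-periodic in $t$, nonincreasing in $t\in[0,T]$, and nonincreasing in $\vt$. After rescaling $t$, it does not depend on $T$. The compact operator $\cP^{-1}$ preserves $\mathcal K$. For smooth $f\in\mathcal K$ and $v=\cP^{-1}f$, this follows from the maximum principle applied to $\cP v_t=f_t$ and $(\cP-\beta')v_\vt=f_\vt$, since $\beta'<0$. Smooth functions are dense in $\mathcal K$.

We use the auxiliary equation
\begin{equation}\label{eq:aux}
\cP w=\Big[1+\sigma\Big(2+\cos\frac{\pi t}T+\cos\frac{\pi\vt}{\vt_*}\Big)\Big]w^p,\qquad0\le\sigma\le1 .
\end{equation}
Recall that a Schr\"odinger operator with a positive supersolution in an open set has a nonnegative quadratic form there.

\begin{lemma}\label{lem:long}
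Let $w_j\in\mathcal K$ solve \eqref{eq:aux} with $T_j\to\infty$, $\sigma_j\to\sigma$ and $\partial_tw_j\not\equiv0$. Suppose that $w_j\to w\not\equiv0$ in $(H^1\cap L^{p+1})_{\rm loc}(\cC)$ and in $C^2_{\rm loc}(\cC\setminus P_0)$. Then $\sigma=0$ and $w=W_{b_*}$.
\end{lemma}

\begin{proof}
On $\{0<t<T_j\}$, the function $-\partial_tw_j$ is a positive supersolution of the linearized equation. Testing the quadratic form with $w_j\chi(t)$ and using \eqref{eq:aux} gives $(p-1)\int w_j^{p+1}\chi^2\le\int w_j^2\chi'^2$. With $\chi=\eta^{1+a}$, H\"older's inequality and the equation yield
\[
\|w_j\chi\|_{H^1}^2+\int w_j^{p+1}\chi^2\le C\int|\eta'|^{2+2a}.
\]
Hence $w\in H^1(\cC)\cap L^{p+1}(\cC)$. It is a positive solution of
\[
\cP w=Kw^p,\qquad K=1+\sigma\big(3+\cos(\pi\vt/\vt_*)\big).
\]
It is bounded for $|t|\ge1$ by monotonicity, so it tends to zero as $|t|\to\infty$. Comparison with exponentials gives $w+|\nabla w|\le Ce^{-m|t|}$ for $|t|\ge1$. It suffices to prove $w_\vt\equiv0$, for then $K$ is constant and $w$ is the even homoclinic.

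\emph{Case (A).} The function $u=|x|^{-m}w$ solves $-\Delta u=hu^p$ with $h=|x|^\alpha K$. It is $C^1$ near the origin, and $u+|x||\nabla u|=O(|x|^{2-N})$ at infinity. The identity
\[
\operatorname{div}\Big[\Big(\frac{|\nabla u|^2}2-\frac{hu^{p+1}}{p+1}\Big)e_N-\partial_Nu\,\nabla u\Big]=-\frac{\partial_Nh\,u^{p+1}}{p+1}
\]
holds for the smooth approximating solutions. By strong convergence it holds for $u$ in distributions on $\R^N\setminus\{0\}$. Integrating, we obtain the Kazdan--Warner type relation
\[
\int_{\R^N}|x|^{\alpha-1}\big(\alpha K\cos\vt-K'\sin\vt\big)u^{p+1}=0 .
\]
Here $K'\le0$. Since $Ku^{p+1}$ is nonincreasing in $\vt$, its integral against $\cos\vt$ over each sphere is nonnegative, and it vanishes only if $Ku^{p+1}$ is constant on that sphere. As $\alpha>0$, we get $w_\vt\equiv0$.

\emph{Case (B).} Suppose $w_\vt\not\equiv0$, and put $\mathcal L=\cP-pKw^{p-1}$. Then $-w_\vt$ is a positive supersolution of $\mathcal L-\beta'$ on $\{0<\vt<\pi/2\}$, and $|w_t|$ is a positive solution of $\mathcal L$ on $\{t\ne0\}$. Set
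\[
\rho^2=\sinh^22t+\sin^22\vt,\qquad f_1=\frac{\sinh2t}\rho,\qquad f_2=\frac{\sin2\vt}\rho,
\]
and $D=N-4$, $S=\sin^2\vt$. Then $f_1^2+f_2^2=1$, and direct computation gives
\begin{align*}
V&:=|\nabla f_1|^2+|\nabla f_2|^2-\beta'f_2^2=\frac{8+4DS}{\rho^2},\\
\rho^{1/2}\,\cP\rho^{-1/2}&=m^2-1+\frac{1-2DS(1-2S)}{\rho^2}\ge\frac{1+2DS}{\rho^2}.
\end{align*}
The last step uses $m^2-1\ge D$ and $\rho^2\ge4S(1-S)$. The set $\{\rho=0\}$ has codimension at least three, so we obtain the Hardy inequality $\int Vf^2\le8\|f\|_{H^1}^2$ for $f\in H^1(\cC)$.

Let $\eta$ be a cut-off function vanishing near $\{\rho=0\}$. Test $\mathcal L$ with $w\eta f_1$ and $\mathcal L-\beta'$ with $w\eta f_2$. Adding the two inequalities and using the equation for $w$, we find
\[
(p-1)\int Kw^{p+1}\eta^2\le\int w^2\big(V\eta^2+|\nabla\eta|^2\big).
\]
Since $w/\rho\in L^2$, we may let $\eta\to1$. This gives $(p-1)\|w\|_{H^1}^2\le8\|w\|_{H^1}^2$, contradicting $p>9$.
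\end{proof}

Theorem~\ref{thm:amp} follows from the next proposition.

\begin{proposition}\label{prop:amp}
Assume {\rm(A)} or {\rm(B)}. There is $M_0$ such that, for every $M>M_0$, equation \eqref{eq:cyl} has a solution $w\in\mathcal K$, for some $T>0$, with $\max w=M$ and $w_t\not\equiv0$.
\end{proposition}

\begin{proof}
Suppose $w\in\mathcal K$ solves $\cP w=w^p+c$ with a constant $c\ge0$. Evaluating at a minimum point gives $c\le\bar c:=\max_{s\ge0}(m^2s-s^p)$. The solutions that are independent of $t$ are bounded by a constant $M_0$. Otherwise, blowing up at $\vt=0$ would give a positive solution of $-\Delta v=v^p$ in $\R^{N-1}$ in case (A), or in $\R^2$ in case (B), contrary to \cite{GS}. We take $M_0\ge b_*$.

Fix $M>M_0$, and suppose that for no $T$ is there a solution in $\mathcal K$ with maximum $M$. Then the fixed point index \cite{Am} of $w\mapsto\cP^{-1}w^p$ on $\{w\in\mathcal K:\max w<M\}$ is independent of $T$.

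Let first $\pi^2/T^2>pM^{p-1}$. If $w\in\mathcal K$ solves $\cP w=w^p+c$ and $\max w\le M$, then $w_t$ solves the linearized equation and vanishes at $t=0,T$. By Poincar\'e's inequality $w_t\equiv0$, so $\max w\le M_0$. The homotopy $0\le c\le\bar c+1$ shows that the index is $0$.

For large $T$ we use the homotopy \eqref{eq:aux}. We claim that it has no solution with $\max w=M$, and no solution with $\sigma=1$ and $0<\max w\le M$. Otherwise there are such solutions with $T_j\to\infty$. They depend on $t$, since a nonzero $t$-independent solution has $\sigma=0$ and maximum at most $M_0$. By the maximum principle, $5w_j^{p-1}\ge m^2$ on $P_0$. So Lemma~\ref{lem:long} applies to a subsequence. It gives $\sigma_j\to0$ and $\max w_j\to b_*<M$, a contradiction.

Thus for large $T$ the index equals that of the zero solution at $\sigma=1$, which is $1$ because $p>1$. This contradiction proves existence. Finally, $w_t\not\equiv0$ because $M>M_0$.
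\end{proof}

\section{A periodic solution with conical singularities}\label{sec:cone}

For the rest of the paper we assume either (A) with $N=3$, or (B). Then $p>5$ and $0<a<\frac12$. In both cases $P_0$ has codimension three. On $\{\vt<1\}$, we regard a function of $(t,\vt)$ as an axially symmetric function of
\[
y=(t,\vt\cos\varphi,\vt\sin\varphi)\in\R^3,\qquad r=|y|.
\]
In this chart
\[
\cP=-\Delta_y+\mathcal B,\qquad\mathcal B=m^2-(\beta-\vt^{-1})\partial_\vt,
\]
and $(\beta-\vt^{-1})\partial_\vt$ is a smooth vector field vanishing on the axis. The volume element is a smooth positive function of $\vt$ times $dy$.

For $k\in\{0,2\}$ and $\gamma\in\R$, let $E^k_\gamma$ be the space of axially symmetric functions on $\R^3\setminus\{0\}$ with finite norm
\[
\sup_{\rho>0}\rho^{-\gamma}\|\phi(\rho\,\cdot)\|_{C^{k,1/2}(1\le|y|\le2)} .
\]
Estimates written as $O(r^\gamma)$ are meant in these scaled H\"older norms, with $k=2$ for solutions and $k=0$ for right-hand sides.

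Put
\[
A=a(1-a),\qquad U_0=A^{1/(p-1)}r^{-a},\qquad\kappa=\tfrac12-a,\qquad\omega=\big(\tfrac74-a-a^2\big)^{1/2}.
\]
Then $-\Delta_yU_0=U_0^p$, and
\[
L_0:=-\Delta_y-pU_0^{p-1}=-\Delta_y-(\tfrac14+\omega^2)r^{-2}.
\]
On spherical harmonics of degree $l$, the indicial roots of $L_0$ are $-\frac12\pm\sqrt{l(l+1)-\omega^2}$. These are
\begin{equation}\label{eq:roots}
-\tfrac12\pm i\omega\ \ (l=0),\qquad a\text{ and }-1-a\ \ (l=1),
\end{equation}
while for $l\ge2$ one root is greater than $\frac32$ and the other is less than $-\frac52$.

\begin{proposition}\label{prop:cone}
There are $T\in(0,\infty)$ and a positive function $w_*$, even and $2T$-periodic in $t$, which is a smooth solution of \eqref{eq:cyl} away from the sets $P_j=\{t=2jT,\ \vt=0\}$, $j\in\mathbb Z$. Near $P_0$ it satisfies
\[
\phi_*:=w_*-U_0=O(r^{3/2}).
\]
\end{proposition}

\begin{proof}
Take solutions $w_j$ from Proposition~\ref{prop:amp}, with half-periods $T_j$ and maxima $\ep_j^{-a}\to\infty$. Since they depend on $t$, Poincar\'e's inequality gives $T_j\ge\pi\ep_j/\sqrt p$.

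\emph{Step 1: an upper bound.} Consider a ball of radius $\rho\le\frac14$ in the chart, centred in $\{\vt\le\frac12\}$, on which either $\vt>0$ or $\partial_tw_j<0$. We claim that $w_j\le C\rho^{-a}$ at its centre.

If not, the doubling lemma \cite{PQS} produces a bounded positive solution of $-\Delta v=v^p$ in $\R^3$. In the first case $v$ is constant in one direction, and in the second it is monotone in one direction. Taking the supremum along that direction gives a positive solution in $\R^2$. This is impossible, since positive superharmonic functions in $\R^2$ are constant.

By the claim and monotonicity,
\begin{equation}\label{eq:upper}
w_j\le Cd^{-a},\qquad d=\min\{1,(t^2+\vt^2)^{1/2}\},\qquad|t|\le T_j .
\end{equation}
Elliptic estimates give the corresponding bounds for derivatives. In particular $|\nabla w_j|^2+w_j^{p+1}\le Cd^{-2-2a}$, which is locally integrable because $a<\frac12$.

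\emph{Step 2: the singularity does not disappear.} Let $s=\log r$ and $v=r^aw_j$. For $r\le\min\{T_j,\frac12\}$, the function $v$ and its derivatives are uniformly bounded, and
\[
v_{ss}+2\kappa v_s+\Delta_{\Sp^2}v-Av+v^p=O(e^{2s}).
\]
Therefore
\[
\mathcal E_j(s)=\int_{\Sp^2}\Big(\frac12|\nabla_{\Sp^2}v|^2+\frac A2v^2-\frac{v^{p+1}}{p+1}-\frac12v_s^2\Big)
\]
satisfies
\begin{equation}\label{eq:mono}
\mathcal E_j'=2\kappa\int_{\Sp^2}v_s^2+O(e^{2s}),
\end{equation}
and $\mathcal E_j(-\infty)=0$ since $w_j$ is smooth.

The function $\ep_j^aw_j(\ep_j\,\cdot)$ has maximum $1$ at the origin and bounded gradient near it. Hence $v_s\ge\frac a2(r/\ep_j)^a$ for $r\le c\ep_j$, with a fixed $c\in(0,\pi/\sqrt p)$. It follows that, for a fixed $c_1>0$,
\begin{equation}\label{eq:lower}
\mathcal E_j(s)\ge c_1-Ce^{2s}\qquad\text{whenever }c\ep_j\le e^s\le\min\{T_j,\tfrac12\}.
\end{equation}

\emph{Step 3: the period.} Suppose $T_j\to0$ along a subsequence. By \eqref{eq:upper}, the functions $T_j^aw_j(T_j\,\cdot)$ subconverge to a nonnegative distributional solution of $-\Delta v=v^p$ in $\R^3$ that is $2$-periodic in $t$. The convergence is $C^2$ away from the peaks. The $t$-average of the limit is nonnegative and superharmonic in $\R^2$, hence constant, so the limit is zero. Thus $\mathcal E_j(\log T_j)\to0$, contrary to \eqref{eq:lower}.

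So we may assume $T_j\to T\in(0,\infty]$. By \eqref{eq:upper}, a subsequence converges to some $w_*$, in $C^2_{\rm loc}$ away from the peaks and in $(H^1\cap L^{p+1})_{\rm loc}$. By \eqref{eq:lower}, $w_*$ is unbounded near $P_0$, and it is positive by the maximum principle. Lemma~\ref{lem:long} now excludes $T=\infty$.

\emph{Step 4: asymptotics.} For $v=r^aw_*$, formula \eqref{eq:mono} shows that $v_s$ is square integrable near $s=-\infty$. Every limit of $v$ as $s\to-\infty$ is therefore a nonnegative solution of $-\Delta_{\Sp^2}\psi+A\psi=\psi^p$, and it is nonzero by \eqref{eq:lower}. By \cite{BVV}, positive solutions of this equation are constant when $(p-1)A\le2$. Here $(p-1)A=2-2a$. Hence $r^a\phi_*\to0$, together with its scaled derivatives.

Consequently $L_0\phi_*=V\phi_*+O(r^{-a})$, where $r^2V\to0$ in the scaled H\"older norm. All these functions are even in $y$. By \eqref{eq:roots}, on even functions $L_0$ has no indicial root with real part in $[-a,\frac32]$. So $L_0:E^2_\gamma\to E^0_{\gamma-2}$ is invertible on even functions for both $\gamma=-a$ and $\gamma=\frac32$, and the two inverses agree on the intersection. After cutting off at a small radius, the term with $V$ is absorbed by a Neumann series in both spaces. This gives $\phi_*=O(r^{3/2})$.
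\end{proof}

\section{The linearized operators}\label{sec:lin}

\subsection{The cores}
Let $U$ be the radial solution of $-\Delta U=U^p$ in $\R^3$ with $U(0)=1$. It is classical \cite{JL} that $U>0$, $U'<0$ for $r>0$, and $r^aU\to A^{1/(p-1)}$. In the variable $s=\log r$, this limit is a focus with exponents $-\kappa\pm i\omega$. So, with the notation
\[
Z_z=\Re\big(z\,r^{-1/2+i\omega}\big),\qquad z\in\mathbb C,
\]
there is $z_*\ne0$ such that $U=U_0+Z_{z_*}+O(r^{-a-2\kappa})$ as $r\to\infty$. For $\ep>0$ put
\[
U_\ep=\ep^{-a}U(\cdot/\ep),\qquad L_\ep=-\Delta_y-pU_\ep^{p-1},\qquad z(\ep)=z_*\,\ep^{\kappa-i\omega}.
\]
The curve $z(\ep)$ is a logarithmic spiral. We have $U_\ep\asymp(r+\ep)^{-a}$ and, for all $r>0$,
\begin{equation}\label{eq:core}
\begin{aligned}
U_\ep-U_0&=O\big(r^{-a}(\ep/r)^\gamma\big),&&0\le\gamma\le\kappa,\\
U_\ep-U_0-Z_{z(\ep)}&=O\big(r^{-a}(\ep/r)^\gamma\big),&&\kappa\le\gamma\le2\kappa .
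\end{aligned}
\end{equation}

\begin{lemma}\label{lem:inner}
For $1<\gamma\le\frac32$ and $\ep\ge0$, the operator $L_\ep:E^2_\gamma\to E^0_{\gamma-2}$ is an isomorphism, and its inverse is bounded independently of $\ep$.
\end{lemma}

\begin{proof}
For $\ep=0$ this follows from \eqref{eq:roots}. By scaling it remains to treat $\ep=1$.

In the degrees $l=0,1$ we have an ordinary differential equation in $s$, whose coefficients converge exponentially as $s\to\pm\infty$. At both ends the characteristic exponents are simple and have real part at most $1$. The propagator from $s'$ to $s\ge s'$ is thus $O(e^{s-s'})$. Since $\gamma>1$, integration from $s=-\infty$ gives a solution of size $O(r^\gamma)$, and it is the only one.

In the degrees $l\ge2$, consider $-\Delta-\mu pU^{p-1}$ for $0\le\mu\le1$. The weight $\gamma$ lies strictly between its negative and positive indicial roots at both ends. These operators are therefore Fredholm \cite{LM,P}, and their index is that of $-\Delta$, which is zero.

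Let $f(r)$ be the component of degree $l\ge2$ of a kernel element. Then $f=O(r^2)$ at zero and $f=O(r^{-5/2})$ at infinity. So $g=f/U'$ tends to zero at both ends, and
\[
-(r^2U'^2g')'+\big(l(l+1)-2\big)U'^2g=0 .
\]
By the maximum principle, $g=0$.
\end{proof}

\subsection{Floquet theory at $w_*$}
Let $L=\cP-pw_*^{p-1}$ and $Q_j=\{|t-2jT|\le T\}$. By Proposition~\ref{prop:cone}, $w_*^{p-1}-U_0^{p-1}=O(r^{-\kappa})$. Hence, near $P_0$,
\begin{equation}\label{eq:LL0}
\phi=O(r^\gamma)\quad\Longrightarrow\quad(L-L_0)\phi=O(r^{\gamma-\kappa}).
\end{equation}

Fix $r_0<\frac14\min\{T,1\}$ so small that $|\phi_*|\le\frac14U_\ep$ on $\{r\le2r_0\}$ for all small $\ep\ge0$. Let $\chi$ and $\tilde\chi$ be radial cut-off functions. The first equals $1$ for $r\le r_0$ and is supported in $\{r<2r_0\}$. The second equals $1$ for $r\le2r_0$ and is supported in $\{r<3r_0\}$. On $Q_j$, the symbols $r,\chi,\tilde\chi,Z_z,U_\ep$ refer to the chart centred at $P_j$. We fix the weight
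\[
\nu=1+\tfrac a2 .
\]

We call a function $\phi$, locally $C^{2,1/2}$ away from the $P_j$, \emph{admissible} if on each $Q_j$
\begin{equation}\label{eq:adm}
\phi=\phi^\circ+\chi Z_{z_j}+\tau_j\tilde\chi\,\partial_tw_*,\qquad\phi^\circ=O(r^\nu),\quad z_j\in\mathbb C,\quad\tau_j\in\R .
\end{equation}
Let $\|\phi\|_{X,j}$ be the sum of $|z_j|$, $|\tau_j|$ and the $C^{2,1/2}(Q_j)$ norm of $\phi^\circ$, weighted as in $E^2_\nu$ near $P_j$. Let $\|f\|_{Y,j}$ be the $C^{0,1/2}(Q_j)$ norm, weighted as in $E^0_{\nu-2}$. By \eqref{eq:LL0}, $\|L\phi\|_{Y,j}\le C\|\phi\|_{X,j}$.

Given $\xi\in\mathbb C\setminus\{0\}$, we call $\phi$ \emph{$\xi$-admissible} if all $z_j\in\R\xi$.

In Green's formula for two admissible functions $\phi,\psi$, the boundary term on a small sphere around $P_j$ tends to a constant multiple of
\begin{equation}\label{eq:flux}
\Im\big(z_j(\phi)\,\overline{z_j(\psi)}\big).
\end{equation}
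Indeed, the terms involving $\phi^\circ$ or $\psi^\circ$ are $O(r^{\nu-a})$, and those pairing $Z_z$ with $\partial_tw_*$ vanish by parity in $t$. So there is no boundary term if both functions are $\xi$-admissible, or if one of them has $z_j=0$.

We say that $\phi$ has \emph{multiplier} $\zeta\in\mathbb C\setminus\{0\}$ if $\phi(t+2T,\cdot)=\zeta\phi(t,\cdot)$. Complexify the real space of $\xi$-admissible functions. Let $L_\xi(\zeta)$ be the restriction of $L$ to its elements with multiplier $\zeta$, with the norms $\|\cdot\|_{X,0}$ and $\|\cdot\|_{Y,0}$. Choose a smooth $\varsigma$ with $\varsigma(t+2T)=\varsigma(t)+1$ and $\varsigma=0$ for $|t|\le3r_0$. After conjugation by $\zeta^{\varsigma(t)}$, the operators $L_\xi(\zeta)$ act between fixed spaces and are holomorphic in $\log\zeta$.

They are Fredholm of index zero. To see this, apply the weighted theory of \cite{LM,P}, working in the three-dimensional chart near $P_0$. On periodic functions, $L$ is Fredholm for the weight $\nu$ and for the dual weight $-1-\nu$. By formal self-adjointness the two indices are opposite. They differ by the number of indicial roots between the two weights, which is four by \eqref{eq:roots} and axial symmetry. So the index for the weight $\nu$ is $-2$, and the two extra parameters in \eqref{eq:adm} raise it to $0$.

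The next proof adapts the idea of \cite{Fr}.

\begin{lemma}\label{lem:flat}
For each $\xi$, the operator $L_\xi(\zeta)$ is invertible for all $\zeta$ outside a closed discrete subset of $\mathbb C\setminus\{0\}$.
\end{lemma}

\begin{proof}
Suppose not. By the analytic Fredholm theorem, the real kernel $\mathcal N_\zeta$ of $L_\xi(\zeta)$ is then nontrivial for all $\zeta\in(0,1)$. Put
\[
B(\phi,\psi)=\int_{\{t=T\}}\phi\,\partial_t\psi .
\]

Let $\phi\in\mathcal N_\zeta$ and $\psi\in\mathcal N_{\zeta'}$, with distinct $\zeta,\zeta'\in(0,1)$. By Green's formula, their Wronskian is the same at $t=T$ and at $t=3T$. It is also multiplied by $\zeta\zeta'\ne1$. Hence $B(\phi,\psi)-B(\psi,\phi)=0$. The function $\psi(2T-t,\cdot)$ is a $\xi$-admissible solution with multiplier $1/\zeta'$, and the same argument gives $B(\phi,\psi)+B(\psi,\phi)=0$. Thus $B(\phi,\psi)=0$.

For each $\zeta\in(0,1)$, take unit vectors in $\mathcal N_{\zeta_i}$, where $\zeta_i\to\zeta$ and $\zeta_i\ne\zeta$. Since $L_\xi(\zeta)$ is Fredholm, a subsequence converges to a unit vector $\phi_\zeta\in\mathcal N_\zeta$. By continuity $B(\phi_\zeta,\phi_\zeta)=0$.

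So $B$ vanishes identically on the span of all the $\phi_\zeta$, and so does the corresponding form at $t=-T$. This span is infinite-dimensional, because the multipliers are distinct. So is its subspace $\mathcal V$ defined by $z_0=\tau_0=0$. For $\phi\in\mathcal V$, integration by parts gives
\[
\int_{Q_0}(|\nabla\phi|^2+m^2\phi^2)=p\int_{Q_0}w_*^{p-1}\phi^2 .
\]
Apply Lemma~\ref{lem:inner} with $\ep=0$ to a cut-off of $\phi$ at a small radius. By \eqref{eq:LL0} and interior estimates, $|\phi|\le C\|\phi\|_{L^2(Q_0)}r^\nu$ near $P_0$. Hence $\|\phi\|_{H^1(Q_0)}\le C\|\phi\|_{L^2(Q_0)}$ on $\mathcal V$.

By Rellich's theorem, the restrictions to $Q_0$ form a finite-dimensional space. By unique continuation, restriction is injective. This is a contradiction.
\end{proof}

For $\varrho>0$, let $X_\varrho^\xi$ be the space of $\xi$-admissible functions with norm $\sup_j\varrho^{-j}\|\phi\|_{X,j}$. Let $Y_\varrho$ be the space with norm $\sup_j\varrho^{-j}\|f\|_{Y,j}$.

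\begin{lemma}\label{lem:outer}
For each $\xi$, the operator $L:X_\varrho^\xi\to Y_\varrho$ is an isomorphism for all $\varrho$ outside a discrete subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flat}, we may assume that $L_\xi(\zeta)$ is invertible on an annulus $\varrho e^{-c}\le|\zeta|\le\varrho e^{c}$. We use the Floquet transform \cite{Ku}. For $f$ supported in $\{|t|\le2T\}$, put
\[
Gf=\frac1{2\pi i}\oint_{|\zeta|=\varrho}L_\xi(\zeta)^{-1}\Big(\sum_{j}\zeta^{-j}f(\cdot+2jT)\Big)\frac{d\zeta}\zeta .
\]
Then $LGf=f$, and moving the contour gives $\|Gf\|_{X,j}\le C\varrho^je^{-c|j|}\|f\|_{Y_\varrho}$. Likewise $GL\phi=\phi$ for $\xi$-admissible $\phi$ of bounded support. By translation and a periodic partition of unity, $G$ extends to a bounded two-sided inverse.
\end{proof}

When the direction of $z_j$ is left free, every multiplier in $(0,1)$ occurs.

\begin{lemma}\label{lem:Phi}
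For every $\zeta\in(0,1)$ there is a real admissible solution $\Phi$ of $L\Phi=0$ with multiplier $\zeta$ and $z_0(\Phi)\ne0$.
\end{lemma}

\begin{proof}
Take $\xi=1$, and let $\mathcal N_\zeta$ be the real kernel as before. If some element of $\mathcal N_\zeta$ has $z_0\ne0$, we are done. Otherwise, by the reflection $t\mapsto-t$, all elements of $\mathcal N_{1/\zeta}$ also have $z_0=0$, and $\dim\mathcal N_{1/\zeta}=\dim\mathcal N_\zeta$.

By Green's formula on $Q_0$, the range of $L_1(\zeta)$ is annihilated by $\mathcal N_{1/\zeta}$. As the index is zero, the range equals this annihilator. Let $\Phi_1=\zeta^j\chi Z_i$ on $Q_j$, where $i=\sqrt{-1}$. By \eqref{eq:flux}, $L\Phi_1$ is also annihilated by $\mathcal N_{1/\zeta}$. So $L\Phi_1=L\Phi_2$ for a real $1$-admissible $\Phi_2$ with multiplier $\zeta$. Then $\Phi=\Phi_1-\Phi_2$ has $\Im z_0=1$.
\end{proof}

\section{Construction of type II singularities}\label{sec:glue}

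We first describe how to replace one cone by a core. On a cell $Q_j$, let $\ep>0$, $\tau\in\R$ and $\phi^\circ=O(r^\nu)$ be given, with
\begin{equation}\label{eq:data}
\ep^\kappa+|\tau|+\|\phi^\circ\|_{X,j}\le\delta,
\end{equation}
where $\delta$ is small. By \eqref{eq:core} with $\gamma=a\kappa$,
\[
(L_0-L_\ep)(\tilde\chi\phi^\circ)=O(\delta^{1+a}r^{\nu-a\kappa-2}).
\]
Since $1<\nu-a\kappa<\frac32$, Lemma~\ref{lem:inner} defines
\begin{equation}\label{eq:psi}
\psi=L_\ep^{-1}(L_0-L_\ep)(\tilde\chi\phi^\circ)=O(\delta^{1+a}r^{\nu-a\kappa}).
\end{equation}
Set
\[
\hat w=w_*+\phi^\circ+\chi\,(U_\ep-U_0+\psi),\qquad\Psi(t,\theta)=(t+\tau\tilde\chi,\theta),\qquad w=\hat w\circ\Psi .
\]
The map $\Psi$ is a diffeomorphism. It is a translation near $P_j$ and the identity near $\partial Q_j$. For $r\le r_0$ we have
\begin{equation}\label{eq:inside}
\hat w=U_\ep+\phi_*+h,\qquad h:=\phi^\circ+\psi=O(\delta r),\qquad L_\ep h=L_0\phi^\circ .
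\end{equation}
Thus $w$ is bounded on $Q_j$, and bounded below by a fixed positive constant. Define the residual
\[
\mathcal R=(\cP w-w^p)\circ\Psi^{-1}.
\]

\begin{lemma}\label{lem:res}
Under \eqref{eq:data},
\[
\big\|\mathcal R-L\big(\phi^\circ+\chi Z_{z(\ep)}+\tau\tilde\chi\,\partial_tw_*\big)\big\|_{Y,j}\le C\delta^{1+a}.
\]
\end{lemma}

\begin{proof}
We have $\mathcal R=\cP_\tau\hat w-\hat w^p$, where $\cP_\tau f=(\cP(f\circ\Psi))\circ\Psi^{-1}$. The coefficients of $\cP_\tau$ depend smoothly on $\tau$, and $\cP_\tau=\cP$ for $r\le r_0$.

Outside $\{r<r_0/2\}$, \eqref{eq:core} and \eqref{eq:psi} give $\hat w=w_*+\phi^\circ+\chi Z_{z(\ep)}+O(\delta^{1+a})$. Moreover $\cP_\tau w_*-w_*^p=\tau L(\tilde\chi\,\partial_tw_*)+O(\tau^2)$. The estimate follows there from Taylor's formula.

Let now $r\le r_0$, where $L(\tilde\chi\,\partial_tw_*)=0$. Put $\eta=U_\ep-U_0$ and
\[
g(V,h)=(V+\phi_*+h)^p-V^p-pV^{p-1}h .
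\]
By \eqref{eq:inside} and the equation for $w_*$,
\[
\mathcal R=L_0\phi^\circ+\mathcal B(\eta+h)-\big[g(U_\ep,h)-g(U_0,0)\big].
\]
Both first derivatives of $g$ at $(U_0,0)$ equal $p(w_*^{p-1}-U_0^{p-1})$. Since $L_0Z_{z(\ep)}=0$, it follows that
\begin{equation}\label{eq:split}
\mathcal R-L(\phi^\circ+Z_{z(\ep)})=(L-L_0)\big(\eta-Z_{z(\ep)}+\psi\big)-\mathcal T,
\end{equation}
where $\mathcal T$ is the second-order Taylor remainder of $g$.

By \eqref{eq:core} with $\gamma=(1+a)\kappa$, \eqref{eq:psi} and \eqref{eq:LL0}, the first term on the right of \eqref{eq:split} is $O(\delta^{1+a}r^{a-1-a\kappa})$.

For $V$ between $U_0$ and $U_\ep$ we have $V\le Cr^{-a}$. As $p>5$,
\[
|g_{hh}|\le Cr^{a-2},\quad|g_{Vh}|\le Cr^{2a-2}(|\phi_*|+|h|),\quad|g_{VV}|\le Cr^{2a-2}|\phi_*|+Cr^{3a-2}h^2 .
\]
Using $|\eta|\le Cr^{-a}$, we deduce
\[
|\mathcal T|\le Cr^{a-2}h^2+Cr^{2a-2}|\phi_*|\big(|\eta||h|+\eta^2\big).
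\]
By \eqref{eq:core}, $|\eta|\le C\delta r^{-1/2}$ and $\eta^2\le C\delta^{1+a}r^{-2a-(1+a)\kappa}$. Hence
\[
|\mathcal T|\le C\delta^2r^a+C\delta^2r^{2a}+C\delta^{1+a}r^{a-1-a\kappa}.
\]
The same bound holds in the scaled H\"older norms, by the integral form of the remainder and because $s\mapsto s_+^p$ is of class $C^5$. Finally $a-1-a\kappa>\nu-2$, since $\kappa<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: the leading term.} Fix $n\ge1$ and put
\[
\zeta=e^{-2\pi n\kappa/\omega}.
\]
Let $\Phi$ be given by Lemma~\ref{lem:Phi}, and write $z_0=z_0(\Phi)$. The spiral $z(\ep)$ meets every ray from the origin. So, after multiplying $\Phi$ by a positive constant, we may assume $z_0=z(\bar\ep_0)$ for some $\bar\ep_0>0$. Put $\bar\ep_j=\bar\ep_0e^{-2\pi nj/\omega}$. The choice of $\zeta$ then gives
\[
z(\bar\ep_j)=\zeta^jz_0=z_j(\Phi)\qquad\text{for every }j .
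\]
Let $\xi=(\kappa-i\omega)z_0$. This is the tangent direction of the spiral at all these points. By Lemma~\ref{lem:outer}, we can choose $\varrho\in(\zeta^{1+a},\zeta)$ such that $L:X^\xi_\varrho\to Y_\varrho$ is invertible.

\emph{Step 2: the correction.} Let $\mathcal F$ be the closed unit ball of $Y_\varrho$. For $f\in\mathcal F$, put $\phi=\Phi+L^{-1}f$ and decompose it as in \eqref{eq:adm}. Then $z_j(\phi)=\zeta^jz_0+x_j\xi$, with $x_j\in\R$ and $|x_j|\le C\varrho^j$. Define
\[
\ep_j=\bar\ep_j\exp(x_j\zeta^{-j}).
\]
For $j\ge0$ this gives $z(\ep_j)=z_j(\phi)+O(\varrho^{2j}\zeta^{-j})$.

Let $J$ be large. On each $Q_j$ with $j\ge J$, carry out the construction above with the data $(\ep_j,\tau_j,\phi^\circ)$. They satisfy \eqref{eq:data} with $\delta=C\zeta^j$. The pieces fit together, since $w=w_*+\phi^\circ$ near the boundaries of the cells. As $L\phi=f$, Lemma~\ref{lem:res} gives
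\[
\|\mathcal R-f\|_{Y,j}\le C\big(\zeta^{(1+a)j}+\varrho^{2j}\zeta^{-j}\big)=o(\varrho^j)\qquad(j\to\infty),
\]
uniformly in $f\in\mathcal F$.

Let $\Xi(t)$ be a smooth cut-off function, equal to $0$ for $t\le(2J+1)T$ and to $1$ for $t\ge t_0:=(2J+2)T$, with derivatives bounded independently of $J$. For large $J$, the map
\[
f\longmapsto\Xi\,(f-\mathcal R)
\]
sends $\mathcal F$ into itself.

Give $\mathcal F$ the topology of locally uniform convergence on $\cC\setminus\bigcup_jP_j$. It is then compact and convex, and the map is continuous. Indeed, let $f_i\to f$. The functions $L^{-1}f_i$ and the corresponding functions \eqref{eq:psi} are bounded in their weighted spaces. So they subconverge in $C^2_{\rm loc}$ away from the $P_j$, and so do the parameters $x_j,\tau_j$. The limits are identified by the uniqueness in Lemmas~\ref{lem:outer} and~\ref{lem:inner}.

By the Schauder--Tychonoff theorem there is a fixed point. For it, $\mathcal R=0$ on $\{t\ge t_0\}$.

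\emph{Step 3: conclusion.} The function $w$ is bounded below by a positive constant, and it solves \eqref{eq:cyl} on $\{t>t_0\}$ away from the sets $\Psi^{-1}(P_j)$. These have codimension three and $w$ is locally bounded, so they are removable and $w$ is smooth. By \eqref{eq:inside},
\[
\max_{Q_j}w=(1+o(1))\,\ep_j^{-a}=(1+o(1))\,\bar\ep_0^{\,-a}e^{2\pi naj/\omega}.
\]
Moreover, $\int_{Q_j}(|\nabla w|^2+w^2)\le C$, because $\hat w=O(r^{-a})$ uniformly in $j$. Hence
\[
u(x)=|x|^{-m}\,w\big(t_0-\log|x|,\ x/|x|\big)
\]
has all the stated properties, with $\lambda=\pi a/(\omega T)$.
\end{proof}

\end{document}
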